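# Polynomial-time estimation of index models for longitudinal data under arbitrary designs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study single-index models with nonmonotone links and, more generally, regression functions whose level sets are cut out by polynomials of a fixed degree. Nothing is assumed about the covariate distribution or the smoothness of the link. For $n$ subjects with $N\ge2$ repeated measurements, we construct a polynomial-time estimator with squared error $(nN^2)^{-2/5}+n^{-1}$, up to logarithms and a power of the dimension. One measurement suffices for the rate $n^{-2/5}$ when the error variance is constant. Under the learning with errors assumption, these exponents are optimal in polynomial time over the general class, and with one binary response per subject no polynomial rate is possible. The minimax rate is $(nN)^{-2/3}+n^{-1}$. The parametric rate therefore needs about $n^{3/4}$ visits in polynomial time, although $n^{1/2}$ suffice statistically. The method also fits functional single-index models with a time-varying direction.

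## 1. Introduction

The single-index model
$$\mathbb E(Y\mid Z)=g(\beta^TZ),\qquad Z\in\mathbb R^p,\tag{1.1}$$
replaces a $p$-variate regression by a univariate one. Its local theory is well developed [Härdle, Hall and Ichimura (1993), Xia et al. (2002)]. Jiang and Wang (2011) carried the MAVE method over to the longitudinal model
$$\mathbb E\{Y(t)\mid Z(t)\}=\mu(t,\beta^TZ(t)).\tag{1.2}$$
They were drawn to it because it needs neither a grid search nor strong conditions on the covariates. Their theorem, however, starts the iteration within $O(n^{-1/2})$ of the truth. It leaves open whether the model can be fitted in time polynomial in $n$ and $p$ when the design is arbitrary.

The known answers restrict the link or the design. For monotone Lipschitz links and bounded $\beta$ and $Z$, polynomial time suffices under every design [Kalai (2004), Kalai and Sastry (2009), Kakade et al. (2011)]. For other links there are algorithms under Gaussian covariates [Dudeja and Hsu (2018), Damian et al. (2024)] and log-concave covariates [Diakonikolas, Kane and Ma (2026)]. Polynomial approximation of the link handles arbitrary bounded designs, at a cost exponential in the inverse accuracy [Goel et al. (2017)].

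Our goal is to remove both restrictions and to find the best rate that polynomial time allows. Let $f$ be a regression function from a set $\mathcal Z\subset\mathbb R^p$ to $[0,1]$. Call a level $a$ *$k$-separable* if, for every finite subset of $\mathcal Z$, some polynomial $P$ of degree at most $k$ satisfies
$$P(z)\{f(z)-a\}>0\quad\text{at each point of the subset with }f(z)\ne a.\tag{1.3}$$
Let $\mathcal F_k$ be the class of functions for which every level is $k$-separable. The polynomials for different levels may be unrelated.

Let $\mathcal S_k$ consist of the functions $g(\beta^Tz)$ for which $\mathbb R$ is a union of $k$ closed intervals with $g$ monotone on each. Then $\mathcal S_k\subset\mathcal F_k$ (Lemma D.4). With time as a covariate, $\mathcal F_k$ also contains all monotone mean trajectories whose level-crossing times are polynomials of degree at most $k$ in the other covariates.

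Suppose that each subject has $N\asymp n^\nu$ conditionally independent measurements, with $N\ge2$ and $0\le\nu\le1$. The table gives the exponent $\alpha$ of the best squared error $n^{-\alpha}$, ignoring logarithms and powers of $p$. Every entry is to be capped at 1. The lower bounds in the last column assume the hardness of learning with errors (LWE).

| Class | Minimax | Polynomial time |
|---|---|---|
| $\mathcal F_k$, $k\ge1$ | $(2+2\nu)/3$ | $(2+4\nu)/5$ |
| $\mathcal S_k$, $k\ge2$, link with at most $L$ values, $L\ge3$ fixed | $1$ | $(1+2\nu)/2$ |
| $\mathcal S_k$, $k\ge2$ | $(2+2\nu)/3$ | between $(2+4\nu)/5$ and $(1+2\nu)/2$ |

With $N=1$, the entries for $\nu=0$ remain valid under Gaussian errors of constant variance. For a single binary response, the last column drops to 0. Transitions from sparse to dense sampling are familiar for functional data [Cai and Yuan (2011), Zhang and Wang (2016)], but those in the last column are caused by computation.

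Several ingredients are borrowed.

- Alternately splitting and merging cells is due to Mansour and McAllester (2002), and Kalai (2004) used it for monotone links. A square-root potential appears in Kearns and Mansour (1999).
- Grouping by mean and variance is related to moment multicalibration [Jung et al. (2021)].
- Paired responses are used to measure unexplained variation by Johnson et al. (2024) and Ahdritz et al. (2025).
- The normalization is that of Forster (2002), brought into distribution-free learning by Diakonikolas, Kane and Tzamos (2021).
- Our reduction from LWE is in the spirit of those of Diakonikolas et al. (2022) and Tiegel (2023) for noisy halfspaces.

The main new step is Lemma B.2. It shows that the first two conditional moments together always reveal a useful split, although the mean alone may not.

Section 2 describes the estimators and Section 3 states the upper and lower bounds. Section 4 applies them to (1.2), and Section 5 concludes. Assumptions and proofs are in the Appendix.

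## 2. Methodology

### 2.1. Estimation

We begin with independent copies of $(Z,Y,W)$, where
$$\mathbb E(Y\mid Z)=f(Z),\qquad \mathbb E(W\mid Z)=f(Z)^2+\tau\tag{2.1}$$
for an unknown constant $\tau$. Assumption A.1 allows both equations to hold only approximately.

If the error variance is constant, take $W=Y^2$. If there are two measurements whose conditional covariance is constant, take $W=Y_1Y_2$; this allows a random intercept and heteroscedastic measurement errors. For Poisson counts, take $W=Y(Y-1)$.

Let $\phi(z)\in\mathbb R^D$ list the monomials of degree at most $2k$, so that $D=\binom{p+2k}{2k}$. We attach independent auxiliary random numbers to each observation. A *cell* is an event defined by $Z$ and these numbers.

Fix a resolution $\epsilon\in(0,1]$ that is a power of two. For a cell $B$, let $\pi(B)$ be its probability, and let $m(B)$ and $v(B)$ be the conditional mean and variance of $f(Z)$ given $B$. Put
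$$s(B)=\{v(B)+\epsilon^2\}^{1/2},\qquad \zeta(B)=(m(B),s(B)).$$
The algorithm splits cells without looking at the responses, and then merges cells whose values of $\zeta$ are close.

**Splitting.** Apply the Forster decomposition (Lemma D.1) to the vectors $\phi(Z_i)$ of the observations in a cell. It returns a subspace $V$ and a linear isomorphism $F:V\to\mathbb R^{\dim V}$. Define
$$u(z)=\frac{F\phi(z)}{\|F\phi(z)\|_\infty}\ \text{ if }\phi(z)\in V,\qquad u(z)=0\ \text{ otherwise},$$
and pad $u$ with zeros to length $D$. The cell has $2D$ children, indexed by $(j,\pm)$. A point $z$ is sent to child $(j,\pm)$ with probability
$$\{1\pm u_j(z)/2\}/(2D).\tag{2.2}$$

**Labelling.** Let $\varsigma=2^{-37}D^{-7}$, and let $\eta$ be the largest power of two not exceeding $2^{-21}D^{-4}$. Fix a trial value $\tilde\tau$ of $\tau$. To label a cell $B$, compute from fresh data median-of-means estimates $\hat m$ of $\mathbb E(Y\mid B)$ and $\hat w$ of $\mathbb E(W\mid B)$. Clip $\hat m$ to $[0,1]$, and set
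$$\hat s^2=\hat w-\tilde\tau-\hat m^2+\epsilon^2,\quad\text{clipped to }[\epsilon^2,2].$$
Let $h$ be the largest power of two not exceeding $\hat s$. Round both coordinates of $(\hat m,\hat s)$ down to multiples of $\eta h$. The result is the label $\lambda=(m_\lambda,s_\lambda)$. If $B$ has too few observations to form the estimates, it receives an arbitrary label.

### 2.2. Algorithm

Let $M\ge1$ be the moment bound in A.1 and let $C_0$ be a large absolute constant. Put
$$R=\lceil2\varsigma^{-1}\log n\rceil,\qquad \Lambda_0=C_0MD\eta^{-2}\log n,\qquad n_\lambda=\Lambda_0s_\lambda^{-4}.$$
Divide the first half of the sample into $2R+1$ batches of size $n_0=\lfloor n/(4R+2)\rfloor$.

1. Start with the whole space as the only active cell, and label it using one batch.
2. Take a fresh batch. Stop every active cell that has $s_\lambda<4\epsilon$ or contains fewer than $n_\lambda$ observations of this batch.
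3. Split every other active cell by (2.2), using the same batch.
4. Label all the children using another fresh batch. Merge children with equal labels to form the new active cells.
5. Run steps 2–4 for $R$ rounds in all, and then stop the remaining cells.

The estimate at $z$ is the value $m_\lambda$ of the cell in which $z$ stops, averaged over the auxiliary random numbers.

### 2.3. Selection of the tuning parameters

Run the algorithm for every power of two $\epsilon\in[1/n,1]$ and every multiple $\tilde\tau$ of $1/n$ in $[-M,M]$. For each candidate $\tilde f$, compute the median-of-means estimate of $\mathbb E\{\tilde f(Z)^2-2\tilde f(Z)Y\}$ from the second half of the sample. Let $\hat f$ be a minimizer. If $n<3$, $n<M$ or $n_0=0$, set $\hat f=1/2$.

### 2.4. Repeated measurements

Now let each subject have $N$ measurements, $2\le N\le n$, as in A.2. Let $\sigma$ be the power of two with
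$$50\log n/N\le\sigma^2<200\log n/N.$$
If $\sigma\ge1$, use the estimator above with $Y=Y_1$, $W=Y_1Y_2$ and $M=4$. Otherwise form averages $\bar Y_1,\bar Y_2,\bar Y_3$ of three disjoint groups of $\lfloor N/3\rfloor$ measurements, and proceed as follows.

1. For $a=\sigma,2\sigma,\ldots,1$, find by linear programming a polynomial $P_a$ of degree at most $k$ with $P_a(Z_i)\ge1$ whenever $\bar Y_{i1}>a+\sigma$ and $P_a(Z_i)\le-1$ whenever $\bar Y_{i1}<a-\sigma$. Take $P_a=0$ if there is none. The pilot estimate is $f_0(z)=\sigma\sum_a1\{P_a(z)>0\}$.
2. For $a=0,\sigma,\ldots,1$, select the subjects with $|\bar Y_{i1}-a|\le4\sigma$. Put $Y_l^*=(\bar Y_l-a+5\sigma)/(10\sigma)$. Apply the estimator above to $(Z,Y_2^*,Y_2^*Y_3^*)$ with $M=4$, obtaining $\hat f_a^*$. Set $\hat f_a=a-5\sigma+10\sigma\hat f_a^*$.
3. Let $\hat f(z)$ be $\hat f_{f_0(z)}(z)$, clipped to $[0,1]$.

## 3. Asymptotic results

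Throughout, $Q$ is the law of $Z$, $\|\cdot\|$ is the $L^2(Q)$ norm and $n\ge3$. The letter $C$ denotes absolute constants unless stated otherwise. Let $L\le\infty$ be the number of values of $f$, and put
$$\Lambda=MD^{31}\log^3n,\qquad \Psi(x,L)=\min\{x^{2/5},(Lx)^{1/2}\}.$$
Running times count bit operations on rational inputs. The risk bounds hold for real inputs and do not depend on the bit length.

**Theorem 3.1.** *Assume A.1. Suppose that the levels of $f$ that are not $k$-separable lie in a set of Lebesgue measure at most $\kappa$. For every $Q$, the estimator of Section 2.3 satisfies*
$$\mathbb E\|\hat f-f\|^2\le C\{\Psi(\Lambda/n,L)+\kappa^2+D^4\delta\}.$$
*It depends only on $k$ and $M$. It can be computed and evaluated in time polynomial in $D$ and the length of the input.*

For $f\in\mathcal F_k$ and $\delta=0$, the risk is at most $C(\Lambda/n)^{2/5}$. The theorem also covers every link of bounded variation. If the variation is $\mathrm{TV}$, Lemma D.4 gives $\kappa\le\mathrm{TV}/k$. So a root mean squared error of $e$ is reached with $(2p)^{O(1+\mathrm{TV}/e)}\mathrm{poly}(M/e)$ observations and a corresponding running time, under every design.

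**Theorem 3.2.** *Assume A.2, with $2\le N\le n$ and $f\in\mathcal F_k$. For every $Q$, the estimator of Section 2.4 runs in time polynomial in $D$ and the length of the input, and, with $M=4$,*
$$\mathbb E\|\hat f-f\|^2\le C\left\{\Psi\Big(\frac{\Lambda\log^2n}{nN^2},L\Big)+\frac{D\log n}{n}\right\}.$$

Say that an estimator *attains exponent $\alpha$* on a class if, for some constant $K$, its risk is at most $Kp^Kn^{-\alpha}$ for all $n$ and $p$, all designs and all $f$ in the class. In the next theorem the covariates are rational, and Gaussian responses are supplied to any polynomial number of digits.

**Theorem 3.3.** *Assume A.5. Let $1\le N\le n$ and $N\asymp n^\nu$. In* (i) *and* (ii)*, let the errors be independent $N(0,1)$ variables.*

(i) *No polynomial-time estimator attains an exponent above $(2+4\nu)/5$ on $\mathcal F_1$.*

(ii) *No polynomial-time estimator attains an exponent above $(1+2\nu)/2$ on the three-valued members of $\mathcal S_2$.*

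(iii) *With one binary response per subject, no polynomial-time estimator attains a positive exponent on the three-valued members of $\mathcal S_2$.*

The minimax column of the table follows from standard arguments, which we record for comparison. Least squares over the functions $J^{-1}\sum_{j\le J}1\{P_j>0\}$, with $\deg P_j\le k$, has risk $O(J^{-2}+JD/n)$ up to logarithms [Györfi et al. (2002), Chapter 11]. This gives $(D/n)^{2/3}$. For $L$-valued $f$, fitting $L$ thresholds with free heights gives $LD/n$.

Using least squares in step 2 of Section 2.4, the proof of Theorem 3.2 turns the first rate into $\{D/(nN)\}^{2/3}+D/n$. The matching lower bound $(nN)^{-2/3}$ is Assouad's bound for monotone regression on $J\asymp(nN)^{1/3}$ design points. The lower bound $1/n$ comes from a design point of mass $1/n$ that may go unobserved.

## 4. Application to the functional single-index model

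Jiang and Wang (2011) proposed, as a topic for future work, letting the direction in (1.2) depend on time:
$$\mathbb E\{Y(t)\mid Z(t)\}=\mu(t,\beta(t)^TZ(t))=:f_t(Z(t)),\qquad 0\le t\le1.\tag{4.1}$$
We bin the time axis, as they suggested, and apply Theorem 3.1 in each bin. The risk is $\mathbb E\{\hat f_T(Z(T))-f_T(Z(T))\}^2$ for a new subject and a new visit time $T$.

**Theorem 4.1.** *Assume A.3. Whatever the law of the covariate process, model* (4.1) *can be fitted in time polynomial in $D$ and the length of the input, with risk at most*
$$C(\Lambda^{2/5}+AD^4)\,n^{-2/7}\ \text{ under A.3(a)},\qquad C(\Lambda^{2/5}+AD^4)\,n^{-2/9}\ \text{ under A.3(b)}.$$

Under an arbitrary design the direction need not be identifiable. Mild regularity makes it recoverable from $\hat f$, which provides a consistent starting value for iterative methods such as MAVE.

Put $b=(\Lambda/n)^{1/10}$, and let $e_j$ be the $j$th coordinate vector. Define $\hat\nabla(z)$ by clipping each quotient $\{\hat f(z+be_j)-\hat f(z)\}/b$ to $[-A,A]$. Let $\hat\beta$ be a leading unit eigenvector of the average of $\hat\nabla\hat\nabla^T$ over $n$ further covariate values.

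**Theorem 4.2.** *Under A.1 with $\delta=0$, and A.4,*
$$\mathbb E\min_\pm|\hat\beta\pm\beta|\le Cp^2A^4(\Lambda/n)^{1/10}.$$

## 5. Discussion and conclusions

Monotonicity of the link is not what makes index models tractable under arbitrary designs. It is enough to have information about the square of the regression function, which a constant variance or a second visit supplies. The price is that a signal of size $\epsilon$ may have to be detected through a variance change of size $\epsilon^2$. Theorem 3.3 shows that this price cannot be avoided under LWE.

The results have limits. For general members of $\mathcal S_k$ we have not determined the exact polynomial-time exponent, although it is strictly below the minimax exponent whenever $\nu<1/2$. The rates in Section 4 are not claimed to be sharp. The estimate $\hat f$ is not itself a single-index function. The power of $D$ in $\Lambda$ is far too large for practical use.

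General models with several indices are not covered. They include intersections of two halfspaces, for which the best known distribution-free algorithms take time exponential in $\sqrt p$ [Alman, Patel and Servedio (2026), Lu (2026)].

## Appendix A: Assumptions

**A.1.** The triples $(Z_i,Y_i,W_i)$, $i\le n$, are i.i.d. For some $M\ge1$, $\delta\ge0$ and $|\tau|\le M$, almost surely,
$$|\mathbb E(Y\mid Z)-f(Z)|\le\delta,\qquad|\mathbb E(W\mid Z)-f(Z)^2-\tau|\le\delta,$$
and $\mathbb E(Y^2\mid Z)$ and $\mathbb E(W^2\mid Z)$ are at most $M$.

**A.2.** Subjects are i.i.d. Given $Z_i$, the measurements $Y_{i1},\ldots,Y_{iN}$ are independent, and $\mathbb E[e^{t\{Y_{ij}-f(Z_i)\}}\mid Z_i]\le e^{t^2/2}$ for all real $t$. In particular, each has conditional mean $f(Z_i)$.

**A.3.** Subjects are i.i.d. and follow (4.1), with covariates in $\mathcal Z$. The visit times are i.i.d. and independent of everything else. Each $f_t$ belongs to $\mathcal S_k$. Also $|f_t(z)-f_{t'}(z)|\le A|t-t'|$ on $\mathcal Z$, and $\mathbb E\{Y(t)^4\mid Z(t)\}\le M$ with $M\ge1$. One of the following holds.

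(a) Every subject has at least one visit, and $\mathrm{var}\{Y(t)\mid Z(t)\}$ is an $A$-Lipschitz function of $t$ alone.

(b) The covariates are time invariant and every subject has at least two visits. Given the covariates and the times, the covariance of the responses at two distinct visits is a function $\Gamma(t,t')$ that is $A$-Lipschitz in each argument.

**A.4.** We have $\mathcal Z=\mathbb R^p$ and $f(z)=g(\beta^Tz)\in\mathcal S_k$ with $|\beta|=1$. For some $A\ge1$, $|g'|\le A$, $|g''|\le A$ and $\mathbb Eg'(\beta^TZ)^2\ge1/A$. For all $j$ and $t>0$, the laws of $Z$ and $Z+te_j$ are within $At$ in total variation.

**A.5 (LWE).** Fix any integer $c\ge2$, and let $q$ be the least prime above $d^c$. Let the entries of $\mathbf s\in\mathbb Z^d$ and the errors $e_i$ be independent $N(0,d)$ variables rounded to integers. Let the $\mathbf a_i$ be independent and uniform on $\mathbb Z_q^d$. No randomized polynomial-time algorithm distinguishes polynomially many pairs $(\mathbf a_i,\mathbf a_i^T\mathbf s+e_i\bmod q)$ from uniform pairs with advantage $1/2$ for all large $d$.

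Assumption A.5 is the standard decision form of LWE with polynomial modulus. It follows from the worst-case quantum hardness of approximating lattice problems within polynomial factors [Regev (2009), Applebaum et al. (2009)].

## Appendix B: Proofs of the upper bounds

In Lemmas B.1–B.3, probabilities and expectations are conditional on a fixed cell $G$, and $m,v,s$ stand for $m(G),v(G),s(G)$.

**Lemma B.1.** *If $u$ is computed from at least $CD^4\log n$ independent observations in $G$, then with probability at least $1-2n^{-5}$,*
$$\mathbb P\{|w^Tu(Z)|\ge1/(2\sqrt D)\}\ge1/(8D)\quad\text{for every unit }w\in\mathbb R^{\dim V}.\tag{B.1}$$

*Proof.* Write $d_V=\dim V$ and $\bar u=F\phi/|F\phi|$. By Lemma D.1, the average of $(w^T\bar u)^2$ over the sample points in $V$ is at least $1/(2d_V)$. Since $(w^T\bar u)^2\le1$, it is at least $1/(4d_V)$ on a fraction at least $1/(4d_V)$ of these points. They make up a fraction at least $d_V/D$ of the sample. Hence the set
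$$\{z:\phi(z)\in V,\ (w^TF\phi(z))^2\ge|F\phi(z)|^2/(4D)\}$$
has empirical probability at least $1/(4D)$.

This set is defined by two quadratic inequalities in $\phi$. As $V$, $F$ and $w$ vary, such sets form a class of VC dimension $O(D^2)$. By Lemma D.3(i), each has probability at least $1/(8D)$. Finally, $|w^Tu|\ge|w^T\bar u|$. ∎

**Lemma B.2.** *Suppose that* (B.1) *holds, $v>0$ and $\sqrt v\ge8\kappa$. Put $r=\{f(Z)-m\}/\sqrt v$ and $\psi_\theta=r^2-\theta r-1$. Then there are $\theta\in[-1,1]$ and $j\le D$ with*
$$|\mathbb E\{\psi_\theta u_j(Z)\}|\ge\gamma:=2^{-12}D^{-3}.$$

*Proof.* The two roots of $\psi_\theta$, viewed as a quadratic in $f$, are
$$a_\pm(\theta)=m+\sqrt v\,\{\theta\pm(\theta^2+4)^{1/2}\}/2.$$
Both have derivative at least $\sqrt v/4$ on $[-1,1]$. Let $\theta$ be uniform on this interval. Each root falls in the exceptional set of levels with probability at most $2\kappa/\sqrt v\le1/4$. So both roots are $k$-separable with probability at least $1/2$.

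Put $t=1/(128D)$. If $|r|\le1/4$, then $|\psi_\theta|>t$ for every $\theta\in[-1,1]$. Otherwise $\{\theta:|\psi_\theta|\le t\}$ has length at most $8t$. The average over $\theta$ of $\mathbb P(|\psi_\theta|\le t)$ is therefore at most $4t$. We can thus fix $\theta$ such that both roots are $k$-separable and
$$\mathbb P(|\psi_\theta|\le t)\le8t=1/(16D).\tag{B.2}$$

Consider any finite subset of $\mathcal Z$. The product of the polynomials in (1.3) for $a_-$ and $a_+$ is linear in $\phi$. It has the strict sign of $\psi_\theta$ at every point of the subset where $\psi_\theta\ne0$.

Consequently, every finite collection of nonzero vectors $\psi_\theta(z)u(z)$ lies in an open halfspace of $\mathbb R^{\dim V}$. The origin is then outside the convex hull of all these vectors. By the supporting hyperplane theorem, some unit $w\in\mathbb R^{\dim V}$ satisfies $\psi_\theta(z)\,w^Tu(z)\ge0$ for all $z\in\mathcal Z$.

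By (B.1) and (B.2), with probability at least $1/(16D)$ we have both $|\psi_\theta|>t$ and $|w^Tu|\ge1/(2\sqrt D)$. Hence
$$|\mathbb E(\psi_\theta u)|\ge\mathbb E(|\psi_\theta|\,|w^Tu|)\ge\frac1{128D}\cdot\frac1{2\sqrt D}\cdot\frac1{16D}=2^{-12}D^{-5/2}.$$
Some coordinate of $\mathbb E(\psi_\theta u)$ is therefore at least $\gamma$ in absolute value. ∎

With means alone, the only available test function would be $r$, and its zero set could contain all the mass provided by (B.1). The family $\psi_\theta$ lets us move the zero set away from that mass.

If $G$ is partitioned into cells $B$ with conditional probabilities $\rho_B$, then
$$s(G)^2=\sum_B\rho_Bs(B)^2+\sum_B\rho_B\{m(B)-m(G)\}^2.\tag{B.3}$$

**Lemma B.3.** *Suppose that* (B.1) *holds and $\sqrt v\ge\epsilon\ge8\kappa$. The children of $G$ satisfy $\rho_B\ge1/(4D)$, $s(B)^2\ge s^2/3$ and*
$$\sum_B\rho_Bs(B)\le(1-\varsigma)s.$$

*Proof.* The probabilities (2.2) lie in $[1/(4D),3/(4D)]$. So the law of $Z$ in a child has density at least $1/3$ with respect to its law in $G$. This gives the first two claims. Expanding the square and using (B.3),
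$$s-\sum_B\rho_Bs(B)=\frac1{2s}\sum_B\rho_B|\zeta(B)-\zeta(G)|^2.\tag{B.4}$$

Take $\theta$ and $j$ from Lemma B.2, and let $B$ be the child $(j,+)$. Since $\mathbb E\psi_\theta=0$, we have $\rho_B\mathbb E(\psi_\theta\mid B)=\mathbb E(\psi_\theta u_j)/(4D)$. Thus $|\mathbb E(\psi_\theta\mid B)|\ge\gamma/3$. On the other hand,
$$\mathbb E(\psi_\theta\mid B)=\frac{s(B)^2-s^2+\{m(B)-m\}^2}{v}-\theta\,\frac{m(B)-m}{\sqrt v}.$$

Put $x=|\zeta(B)-\zeta(G)|/s$. If $x\le1$, then $s^2\le2v$ bounds the right side by $8x+\sqrt2x\le10x$ in absolute value. So $x\ge\gamma/30$ in every case. By (B.4), the decrease is at least $s\gamma^2/(7200D)\ge\varsigma s$. ∎

**Lemma B.4.** *Let $G$ be a disjoint union of cells $B$ with $|\zeta(B)-\lambda|\le3\eta s_\lambda$. Then $s(G)\le(1+8\eta^2)\sum_B\rho_Bs(B)$, and*
$$|m(G)-m_\lambda|\le s_\lambda,\qquad s_\lambda/2\le s(G)\le2s_\lambda.\tag{B.5}$$

*Proof.* Let $\bar\zeta=(m(G),\bar s)$ be the $\rho$-weighted mean of the $\zeta(B)$. Then $|\bar\zeta-\lambda|\le3\eta s_\lambda$, so $\bar s\ge3s_\lambda/4$. By (B.3),
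$$\bar s^2\le s(G)^2=\bar s^2+\sum_B\rho_B|\zeta(B)-\bar\zeta|^2\le\bar s^2+9\eta^2s_\lambda^2\le(1+16\eta^2)\bar s^2.$$
All the claims follow. ∎

**Proof of Theorem 3.1.** Let $\epsilon$ be the smallest power of two with
$$\epsilon^2\ge C_1\{\Psi(\Lambda/n,L)+\kappa^2+D^4\delta\},$$
where $C_1$ is large in terms of $C_0$. If $\epsilon>1$ there is nothing to prove. Otherwise $\Lambda\le n$ and $\epsilon^4\ge C_1^2\Lambda/n$. Since $R\le CD^7\log n$ and $\eta^{-1}\le CD^4$, we then have
$$n_0\epsilon^4\ge\Lambda_0,\qquad\delta+1/n\le\eta\epsilon^2/10,\qquad\epsilon\ge\max(8\kappa,1/n).\tag{B.6}$$
We analyze the run with this $\epsilon$ and with $|\tilde\tau-\tau|\le1/n$.

*Step 1: a good event.* There are at most $4/(\eta^2\epsilon)$ labels. By (B.6), the total number of cells and children in the run is $O(n)$. Each batch is independent of the cells to which it is applied. Chernoff's bound and Lemmas B.1 and D.2 therefore show that the following statements hold throughout, with probability $1-O(n^{-4})$.

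- A cell stopped for lack of observations has $\pi(G)\le2n_\lambda/n_0$.
- A cell that is split has $\pi(G)\ge n_\lambda/(2n_0)$ and satisfies (B.1).
- Each child of such a cell contains at least $n_\lambda/(16D)$ observations of the next batch. Its two median-of-means estimates have sampling error at most $\eta s_\lambda^2/120$, where $\lambda$ is the parent's label.
- For the initial cell, the sampling errors are at most $\eta\epsilon^2/10$.

The last two statements use the definition of $\Lambda_0$, with $C_0$ large. We work on this event.

*Step 2: the labels are accurate.* We show by induction that every active cell satisfies (B.5). Suppose that $G$ satisfies (B.5) and is split. Then $s(G)\ge s_\lambda/2\ge2\epsilon$, so Lemma B.3 applies. Each child has $s(B)^2\ge s_\lambda^2/12$.

For such a child, and for the initial cell, the sampling error plus $\delta+1/n$ is at most $e=\eta s(B)^2/5$, by (B.6). Hence $|\hat m-m(B)|\le e$ and $|\hat s^2-s(B)^2|\le3e$. As $s(B)\le2$,
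$$|(\hat m,\hat s)-\zeta(B)|\le e+3e/s(B)\le\eta s(B).$$
After rounding, the label $\lambda'$ of $B$ satisfies $|\zeta(B)-\lambda'|\le3\eta s_{\lambda'}$. Lemma B.4 now gives (B.5) for the new active cells.

*Step 3: the potential decreases.* Let $\Phi$ be the sum of $\pi(G)s(G)$ over the active cells. Initially $\Phi\le2$. By Lemmas B.3 and B.4, one round multiplies $\Phi$ by at most $(1-\varsigma)(1+8\eta^2)\le1-\varsigma/2$. After $R$ rounds, $\Phi\le2/n$.

*Step 4: the loss.* By (B.5), a stopped cell contributes at most $5\pi(G)s_\lambda^2$ to the loss of the randomized estimate. Cells with $s_\lambda<4\epsilon$ contribute at most $80\epsilon^2$ in total. Cells stopped at the end contribute at most $20\Phi\le40/n$.

A cell stopped for lack of observations contributes at most $10\Lambda_0s_\lambda^{-2}/n_0$. In one round, the number of active cells with $s_\lambda\in[h,2h)$ is at most $C\eta^{-2}\min(1/h,L)$. The second bound holds because, by (B.5), $m_\lambda$ is within $3s_\lambda$ of some value of $f$. Summing over the rounds and over dyadic $h\ge\epsilon$, these cells contribute at most
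$$\frac{CR\Lambda_0}{\eta^2n_0}\min(\epsilon^{-3},L\epsilon^{-2})\le\frac{C\Lambda}n\min(\epsilon^{-3},L\epsilon^{-2})\le C\epsilon^2.$$
By Jensen's inequality, averaging over the auxiliary random numbers does not increase the loss.

*Step 5: selection.* There are $O(n^3)$ candidates. For each of them, $\tilde f^2-2\tilde fY$ has second moment at most $10M$. Its mean is within $2\delta$ of $\|\tilde f-f\|^2-\|f\|^2$. By Lemma D.2, with probability $1-O(n^{-2})$, selection adds at most $C(M\log n/n)^{1/2}+4\delta\le C\epsilon^2$ to the loss. On the exceptional events the loss is at most 1. This proves the risk bound.

*Step 6: running time.* The numbers of candidates, rounds and labels are polynomial in $n$ and $D$. Each Forster decomposition acts on the original vectors $\phi(Z_i)$, so bit lengths do not accumulate across rounds. The average over the auxiliary numbers is computed by passing the probabilities (2.2) forward through the $R$ rounds. ∎

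**Proof of Theorem 3.2.** If $\sigma\ge1$, then $N\le200\log n$, and the result follows from Theorem 3.1. Suppose that $\sigma<1$. By A.2,
$$\mathbb P\{|\bar Y_1-f(Z)|>\sigma\mid Z\}\le2n^{-5}.$$
So, with probability $1-O(n^{-4})$, every subject has $|\bar Y_{i1}-f(Z_i)|\le\sigma$. Call this event $\Omega$.

*The pilot estimate.* On $\Omega$ the linear programs are feasible, by (1.3). Say that $P_a$ errs at $z$ if either $f(z)>a+2\sigma$ and $P_a(z)\le0$, or $f(z)<a-2\sigma$ and $P_a(z)>0$. On $\Omega$ it errs at no sample point. By Lemma D.3(ii), with probability $1-O(n^{-4})$, each $P_a$ errs on a set of $Q$-measure at most $CD\log n/n$.

Let $e(z)$ be the number of polynomials that err at $z$. Counting levels gives
$$|f_0-f|\le3\sigma+\sigma e,\qquad\int\sigma e\,dQ\le CD\log n/n.$$
Also $|\hat f-f_0|\le5\sigma$. Where $e\ge1$ we therefore have $(\hat f-f)^2\le|\hat f-f|\le9\sigma e$. Where $e=0$ we have $|f_0-f|\le3\sigma$. Hence
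$$\|\hat f-f\|^2\le\frac{CD\log n}n+\sum_a\int_{|f-a|\le3\sigma}(\hat f_a-f)^2\,dQ.\tag{B.7}$$

*The local estimates.* Let
$$E_a=\{|\bar Y_1-a|\le4\sigma,\ |\bar Y_1-f(Z)|\le\sigma\},\qquad\pi_a=\mathbb P(E_a).$$
On $\Omega$, the subjects selected at level $a$ are exactly those in $E_a$. We may therefore bound (B.7) as if selection were by $E_a$.

This event depends only on $(Z,\bar Y_1)$, and it implies $|f(Z)-a|\le5\sigma$. Given $E_a$, the rescaled data thus satisfy A.1 with $M=4$ and $\delta=\tau=0$. Their regression function is in $\mathcal F_k$ on $\{|f-a|\le5\sigma\}$. Let $L_a$ be its number of values.

The number $n_a$ of selected subjects is binomial, so $\mathbb E(n_a+1)^{-1}\le1/(n\pi_a)$. Also $\mathbb P(E_a\mid Z)\ge1/2$ whenever $|f(Z)-a|\le3\sigma$. By Theorem 3.1 and the concavity of $\Psi$ in its first argument, the term for $a$ in (B.7) has expectation at most
$$C\sigma^2\pi_a\Psi\{\Lambda/(n\pi_a),L_a\}.$$

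There are at most $2/\sigma$ levels, $\sum_a\pi_a\le9$ and $\sum_aL_a\le11L$. By Hölder's inequality, $\sum_a\pi_a^{3/5}\le C\sigma^{-2/5}$ and $\sum_a(\pi_aL_a)^{1/2}\le C\sqrt L$. So the sum in (B.7) has expectation at most $C\Psi(\Lambda\sigma^4/n,L)$. Since $\sigma^2<200\log n/N$, the result follows. ∎

**Proof of Theorem 4.1.** Divide $[0,1]$ into $H$ equal bins, with left endpoints $t_j$ and probabilities $\pi_j$ under the law of a visit time.

Under A.3(a), use the first visit of each subject, with $W=Y^2$. Given that this visit falls in bin $j$, A.1 holds with $f=f_{t_j}$ and $\delta=3A/H$. Replacing $f_t$ by $f_{t_j}$ costs at most $CA/H$ in risk. Theorem 3.1 and the binomial bound used above give a total risk of at most
$$C\sum_j\pi_j\{\Lambda/(n\pi_j)\}^{2/5}+CAD^4/H\le C(\Lambda H/n)^{2/5}+CAD^4/H.$$
Take $H=\lceil n^{2/7}\rceil$.

Under A.3(b), use in bin $j$ the subjects whose first two visits both fall there, and let $W$ be the product of the two responses. Then A.1 holds with $\tau=\Gamma(t_j,t_j)$ and $\delta=4A/H$. The expected sample size is $n\pi_j^2$. Since $\sum_j\pi_j^{1/5}\le H^{4/5}$, the risk is at most $C(\Lambda/n)^{2/5}H^{4/5}+CAD^4/H$. Take $H=\lceil n^{2/9}\rceil$. ∎

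**Proof of Theorem 4.2.** We may assume that $b\le1$. Put $\chi=\min(2A,|\hat f-f|/b)$. Theorem 3.1 gives $\mathbb E\|\hat f-f\|^2\le Cb^4$, so $\mathbb E\chi(Z)\le Cb$. By A.4, $\mathbb E\chi(Z+be_j)\le Cb+2A^2b$.

The difference quotient of $f$ lies in $[-A,A]$ and is within $Ab$ of $\partial_jf$. Hence
$$|\hat\nabla_j(z)-\partial_jf(z)|\le\chi(z)+\chi(z+be_j)+Ab.$$
It follows that each entry of the sample average of $\hat\nabla\hat\nabla^T$ differs from the corresponding entry of $\mathbb E\{g'(\beta^TZ)^2\}\beta\beta^T$ by at most $CA^3b+A^2n^{-1/2}\le CA^3b$ in expectation. The latter matrix has eigengap at least $1/A$. The Davis–Kahan theorem [Yu, Wang and Samworth (2015)] completes the proof. ∎

## Appendix C: Proof of Theorem 3.3

We first turn LWE samples into covariates with a sign that can be predicted only on one thin slab. We then show that a good estimator would detect this slab.

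Let $d$ be large. Put $n=d^c$ for an integer $c\ge20$ chosen below, and put $\Delta=n^{-2}$. Use A.5 with modulus $q\ge n^4$. Except with exponentially small probability, all errors and all entries of $\mathbf s$ are at most $d$ in absolute value, and we assume that they are. Write $w=(-\mathbf s,1)$ and $I=[-1/2,1/2)$. Continuous variables are generated to a polynomial number of digits, with negligible effect.

### C.1. The sampler

Given a pair $(\mathbf a,b)$, draw independently $\xi$ uniform on $[0,1)^d$, $\xi'$ uniform on $[-\Delta,\Delta]$, $\omega$ uniform on $[1,2]$, and a fair sign $S$. Put
$$U=\big((\mathbf a+\xi)/q,\ b/q+\xi'\big)\bmod1\ \in I^{d+1},\qquad X=\omega U+4\Delta(1+S)e_{d+1}.$$
Round $X$ to a point $\tilde X$ of a rational grid of mesh $\Delta/(d^2+1)$. Then $|w^T(X-\tilde X)|\le\Delta$.

*Uniform pairs.* Here $U$ is within $1/(q\Delta)$ in total variation of the uniform law on $I^{d+1}$. Under that law, given $\omega$, the last coordinate of $\omega U$ is uniform on an interval of length at least 1 and independent of the others. So, for every function $\tilde f$ with values in $[0,1]$,
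$$|\mathbb E\{\tilde f(\tilde X)S\}|\le8\Delta+2/(q\Delta)\le10\Delta.\tag{C.1}$$

*LWE pairs.* Here the first $d$ coordinates of $U$ are uniform, and
$$w^TU\equiv\xi'+(e-\mathbf s^T\xi)/q\pmod1.$$
The second term is at most $(d+d^2)/q$ in absolute value. So $U$ is within $d^2/(q\Delta)$ in total variation of the uniform law on
$$\{U\in I^{d+1}:\mathrm{dist}(w^TU,\mathbb Z)\le\Delta\}.$$

Under this law, let $K$ be the integer nearest to $w^TU$. It takes at most $2d^2$ values. A linear form in a uniform point of the cube has a symmetric unimodal density, so 0 is the most likely value. Thus
$$\rho:=\mathbb P(K=0)\ge\rho_0:=1/(2d^2).$$

Define the *ideal law* of $(\tilde X,S)$ by drawing $U$ from this law and applying the shift $4\Delta(1+S)e_{d+1}$ only when $K=0$.

**Lemma C.1.** *For LWE pairs, the output of the sampler is within $Cd^3\Delta$ of the ideal law in total variation.*

*Proof.* It suffices to show that the part of the law of $\omega U$ with $K\ne0$ changes by $O(d^3\Delta)$ under a shift of $8\Delta e_{d+1}$.

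For real $y$, let $\nu_y$ be the measure on $\{U\in I^{d+1}:w^TU=y\}$ that projects to Lebesgue measure on the first $d$ coordinates. The law of $U$ is
$$\sum_K\frac1{2\Delta}\int_{-\Delta}^{\Delta}\nu_{K+t}\,dt.$$

Fix $y$ with $|y|\ge1/2$. Describe $x=\omega U$ by its first $d$ coordinates $x'$ and by $\ell=w^Tx=\omega y$. The shift changes only $\ell$. The image of $\nu_y\times d\omega$ has density $|y|^{-1}(\ell/y)^{-d}$ on a convex set.

For fixed $x'$, this density is supported on an interval of $\ell$ and is monotone there. It vanishes unless $\|x'\|_\infty\le1$, and it is at most $2\max(1,2\|x'\|_\infty)^{-d}$. A shift by $8\Delta$ changes such a function, in $L^1$, by at most $16\Delta$ times its supremum. Moreover,
$$\int_{\|x'\|_\infty\le1}\max(1,2\|x'\|_\infty)^{-d}\,dx'=1+d\log2\le2d.$$
So each $K\ne0$ contributes at most $64d\Delta$. Summing over at most $2d^2$ values proves the lemma. ∎

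Under the ideal law, $w^T\tilde X$ lies in $[-3\Delta,3\Delta]$ if $K=0$ and $S=-1$. It lies in $[5\Delta,11\Delta]$ if $K=0$ and $S=1$. It exceeds $12\Delta$ in absolute value if $K\ne0$. Define
$$g(t)=\begin{cases}-1,&t\le(4\Delta)^2,\\ 1,&(4\Delta)^2<t\le(12\Delta)^2,\\ 0,&t>(12\Delta)^2,\end{cases}\qquad g_w(x)=g\{(w^Tx)^2\}.$$
Then $S=g_w(\tilde X)$ wherever $g_w(\tilde X)\ne0$. Elsewhere $S$ is a fair sign independent of $\tilde X$. Also $\mathbb Eg_w=0$ and $\mathbb Eg_w^2=\rho$.

### C.2. The regression models

In case (i), let $J=\lfloor(nN^2)^{1/5}\rfloor$. In cases (ii) and (iii), let $J=1$. In cases (i) and (ii), let $\epsilon$ be $\{J/(nN^2)\}^{1/4}/10$, rounded down to a power of two. Then $n^{-3/4}/20\le\epsilon\le1/(10J)$. In case (iii), let $\epsilon=1/2$.

Draw independent secrets, giving vectors $w_1,\ldots,w_J$. Let $j$ be uniform on $\{1,\ldots,J\}$, and given $j$ let $\tilde X$ follow the ideal law for $w_j$. Put
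$$Z=(j,\tilde X,\tilde X\tilde X^T),\qquad f(Z)=(j-1/2)/J+\epsilon g_{w_j}(\tilde X).$$
The dimension is $p\le(d+2)^2$. If $J=1$, then $f$ is a three-valued member of $\mathcal S_2$, with direction proportional to $(0,0,w_1w_1^T)$.

For any $J$, $f$ belongs to $\mathcal F_1$ on the support of $Z$. Indeed, the ranges of $f$ for different $j$ are disjoint and increasing in $j$. Within stratum $j_0$, the set $\{g_{w_{j_0}}>-1\}$ is separated from its complement by
$$(w_{j_0}^T\tilde X)^2-(4\Delta)^2,$$
and the set $\{g_{w_{j_0}}=1\}$ is separated from its complement by
$$(w_{j_0}^T\tilde X-4\Delta)(12\Delta-w_{j_0}^T\tilde X).$$
Both are affine in $Z$. Adding a large multiple of $j-j_0$ gives the correct sign in the other strata.

Suppose that a polynomial-time estimator attains an exponent above the one stated in the theorem. In each case, $\epsilon^2$ is of order $n$ to the power minus the stated exponent. We can therefore fix $c$ so large that, for all large $d$, the risk in these models is at most $\epsilon^2\rho_0/100$. We may assume that the estimates take values in $[0,1]$.

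### C.3. The distinguisher

Choose $j^*$ uniformly from $\{1,\ldots,J\}$, and draw the secrets for all other strata. Generate $n$ subjects, each in a uniformly chosen stratum $j$.

If $j\ne j^*$, apply the sampler to an LWE pair generated with the known secret. Evaluate $f$, and generate the responses from the model.

If $j=j^*$, apply the sampler to a challenge pair. In cases (i) and (ii), let the $N$ responses be $(j^*-1/2)/J+\epsilon S$ plus independent $N(0,1)$ errors. In case (iii), let the response be $(1+S)/2$.

Run the estimator on these data. Then use $n^2$ further challenge pairs to estimate
$$\mathcal T=\mathbb E\{\hat f(j^*,\tilde X,\tilde X\tilde X^T)S\mid\hat f\}.$$
Declare "LWE" if the estimate exceeds $\epsilon\rho_0/4$. The estimation error is $O_p(1/n)$. Both $1/n$ and $d^3\Delta$ are $o(\epsilon\rho_0)$, because $c\ge20$.

If the challenge is uniform, (C.1) shows that the distinguisher declares "LWE" with probability tending to 0.

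Suppose that the challenge is LWE. By Lemma C.1, replacing all $n$ outputs of the sampler by draws from the ideal laws changes the law of the data by $O(nd^3\Delta)=o(1)$. In case (iii), the data then follow the model exactly.

In cases (i) and (ii), they differ from the model only for subjects in stratum $j^*$ with $g_{w_{j^*}}(\tilde X)=0$. The centered responses of such a subject follow an equal mixture of $N(\epsilon\mathbf 1,I_N)$ and $N(-\epsilon\mathbf 1,I_N)$, instead of $N(0,I_N)$. As $N\epsilon^2\le1$, the $\chi^2$ divergence between these two laws is
$$\cosh(N\epsilon^2)-1\le N^2\epsilon^4.$$
The total Kullback–Leibler divergence is at most $nN^2\epsilon^4/J\le10^{-4}$. By Pinsker's inequality, the total variation distance is at most $0.01$.

Under the model, $j^*$ is independent of the secrets and the data. So the expected squared error conditional on stratum $j^*$ equals the overall risk. By Markov's inequality and the preceding comparison, this conditional error is at most $\epsilon^2\rho_0/4$ with probability at least $0.95-o(1)$. On that event, with $w=w_{j^*}$ and expectations under the ideal law,
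$$\mathbb E(\hat fS)=\mathbb E(fg_w)+\mathbb E\{(\hat f-f)g_w\}\ge\epsilon\rho-\sqrt\rho\cdot\epsilon\sqrt{\rho_0}/2\ge\epsilon\rho_0/2.$$
By Lemma C.1, $\mathcal T\ge\epsilon\rho_0/2-O(d^3\Delta)$. So the distinguisher declares "LWE" with probability at least $0.9$ for large $d$. It runs in time polynomial in $d$, which contradicts A.5. ∎

## Appendix D: Auxiliary results

**Lemma D.1** [Diakonikolas, Kane and Tzamos (2021); Diakonikolas, Tzamos and Kane (2023), Proposition 7.1]. *For every finite multiset of nonzero vectors in $\mathbb R^D$, there are a subspace $V$ of dimension $d_V\ge1$ and a linear isomorphism $F:V\to\mathbb R^{d_V}$ with the following properties. The subspace contains a fraction at least $d_V/D$ of the vectors. Over these vectors $x$, the average of $Fx(Fx)^T/|Fx|^2$ is at least $I/(2d_V)$. For rational vectors, such a pair can be found with probability at least $1-n^{-5}$ in time polynomial in $\log n$ and the length of the input.*

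**Lemma D.2** [Lugosi and Mendelson (2019), Theorem 2]. *Given $n'\ge C\log n$ i.i.d. variables of variance at most $M$, the median of the means of $\lceil40\log n\rceil$ equal blocks is within $C(M\log n/n')^{1/2}$ of their expectation, with probability at least $1-n^{-5}$.*

**Lemma D.3** [Devroye, Györfi and Lugosi (1996), Chapter 12]. *For a class of sets of VC dimension $d_0\ge1$, each of the following holds with probability at least $1-n^{-5}$.*

(i) *For $t\ge1/n$, a sample of size at least $Ct^{-2}d_0\log n$ estimates all their probabilities to within $t$.*

(ii) *Every set in the class that contains no point of a sample of size $n$ has probability at most $Cd_0\log n/n$.*

**Lemma D.4.** *We have $\mathcal S_k\subset\mathcal F_k$. If $g$ has total variation $\mathrm{TV}$, then the levels of $g(\beta^Tz)$ that are not $k$-separable lie in a set of measure at most $\mathrm{TV}/k$.*

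*Proof.* Suppose that the nonzero values of $g-a$ change sign at most $k$ times along every increasing finite sequence. On a given finite set, place one root at each sign change. The resulting polynomial in $\beta^Tz$, with a suitable overall sign, satisfies (1.3).

Let $g$ be monotone on each of $k$ closed intervals covering $\mathbb R$. Add their endpoints to the sequence. Perturb $a$ so that no value of $g-a$ on the sequence is zero and no nonzero value changes sign. Each interval then accounts for at most one sign change. This proves the first claim.

For the second, write $g=\tilde g\circ\ell$, where $\ell$ is the cumulative variation of $g$ and $\tilde g$ is 1-Lipschitz on an interval of length $\mathrm{TV}$. By the intermediate value theorem, $g-a$ has at most $\#\tilde g^{-1}(a)$ sign changes. Banach's indicatrix formula gives $\int\#\tilde g^{-1}(a)\,da\le\mathrm{TV}$. Markov's inequality completes the proof. ∎
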